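\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\si}{\sigma}
\newcommand{\sun}{{\rm SUN}}
\newcommand{\scn}{{\rm SCN}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Three growth regimes for suitable sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N+\scn(t,N)$ be the largest number of symbols admitting $N$ permutations such that every symbol comes before any $t-1$ others in one of them. Write $N=\floor{(t+1)^2/4}+\ell$. Chan and Jedwab proved that $\scn(t,N)=\floor{t/2}+2$ for fixed $\ell$ and large $t$. Zhang showed that this equality persists until $\ell$ has order $\log t$, and no further. We describe what happens afterwards, for $\ell=o(t^2)$. The difference $\scn(t,N)-\floor{t/2}$ is $o(\sqrt{\ell})$ when $\ell=o(t^{2/3})$, is asymptotic to $\sqrt{\ell/3}$ when $t^{2/3}\le\ell=o(t)$, and is asymptotic to $\sqrt{\ell}$ when $\ell\ge t$. In the first regime we determine it to within a factor $O(\sqrt{\log\ell})$. The constructions use lines and parabolas over finite fields. The nonexistence results use Tur\'an's theorem and random independent sets.
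\end{abstract}

\section{Introduction}
\label{sec:intro}

A family of $N$ permutations of $[v]=\{1,\dots,v\}$ is called \emph{$(N,v,t)$-suitable} if, whenever we choose $t$ symbols and single out one of them, some permutation places that symbol ahead of the other $t-1$. There are two ways to ask how economical such a family can be.
\begin{enumerate}
\item[(P1)] Find $N(v,t)$, the least possible $N$ when $v$ and $t$ are prescribed.
\item[(P2)] Find $\sun(t,N)$, the greatest possible $v$ when $N$ and $t\ge3$ are prescribed.
\end{enumerate}

Dushnik \cite{dushnik} solved (P1) in 1950 for $v$ up to about $t^2/4$. Spencer \cite{spencer} showed that $N(v,t)$ has order $\log\log v$ for fixed $t\ge 3$. Bounds for intermediate parameters are due to F\"uredi and Kahn \cite{furedi-kahn} and Kierstead \cite{kierstead}. Colbourn \cite{colbourn} approached (P2) through the quantity $\scn(t,N)=\sun(t,N)-N$, which he determined for all $N$ less than
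$$
N_0(t)=\floor{(t+1)^2/4}.
$$
Our subject is the behavior from this point onwards. For an integer $\ell\ge0$, put
$$
\Delta(t,\ell)=\scn(t,N_0(t)+\ell)-\floor{t/2}.
$$
This is nondecreasing in $\ell$, and Colbourn's constructions give $\Delta(t,\ell)\ge2$. The main theorem of Chan and Jedwab \cite{chan-jedwab} is that equality holds when $\ell$ is fixed and $t$ is large. Zhang strengthened this as follows. (Logarithms are natural unless a base is shown.)

\begin{theorem}[Zhang \cite{zhang}]
\label{thm:zhang}
\mbox{}
\begin{enumerate}
\item[(i)] If $t$ is sufficiently large and $\ell\le\frac16\log_3\floor{t/2}$, then $\Delta(t,\ell)=2$.
\item[(ii)] For each fixed $a\ge3$ there is a constant $K_a$ such that $\Delta(t,\ell)\ge a$ whenever $t$ is sufficiently large and $\ell\ge K_a\log t$.
\end{enumerate}
\end{theorem}

Thus $\Delta(t,\ell)$ starts to grow when $\ell$ has order $\log t$. How fast it then grows was left open. Indeed, we know of no earlier proof that $\scn(t,N_0(t)+\ell)=O(t)$ when $\ell/\log t\to\infty$. Our main result shows that there are three regimes, locates both transitions, and gives the exact asymptotics in the upper two.

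\begin{theorem}
\label{thm:main}
Let $t\to\infty$, and let $\ell=\ell(t)$ satisfy $\ell\to\infty$ and $\ell=o(t^2)$.
\begin{enumerate}
\item[(i)] If $\ell\ge t$, then $\Delta(t,\ell)=(1+o(1))\sqrt{\ell}$.
\item[(ii)] If $t^{2/3}\le\ell=o(t)$, then $\Delta(t,\ell)=(1+o(1))\sqrt{\ell/3}$.
\item[(iii)] If $\ell=o(t^{2/3})$, then $\Delta(t,\ell)=o(\sqrt{\ell})$.
\end{enumerate}
Moreover, $\Delta(t,\ell)=\Theta(\sqrt\ell)$ whenever $\ell\ge t^{2/3}$.
\end{theorem}

In the lowest regime we have the following estimates.

\begin{theorem}
\label{thm:low}
There is an absolute constant $K$ such that the following hold for all sufficiently large $t$ and all $1\le\ell\le t^{2/3}$, where $x=\ell/\log t$.
\begin{enumerate}
\item[(i)] $\sqrt{x/8}\le\Delta(t,\ell)\le2+K\sqrt{x\log(x+2)}$.
\item[(ii)] $\dfrac{\ell}{4t^{1/3}}\le\Delta(t,\ell)\le2+\dfrac{K\sqrt{\ell}}{\big(\log(2t/\ell^{3/2})\big)^{1/10}}$.
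\item[(iii)] $\Delta(t,\ell)=2$ if $\ell\le\log_3t-5\log_3\log t$.
\end{enumerate}
\end{theorem}

Part (iii) lengthens the range of Theorem~\ref{thm:zhang}~(i) by a factor of $6-o(1)$. The lower bound in part (i) is a uniform version of Theorem~\ref{thm:zhang}~(ii), and the upper bound shows that it is best possible up to a factor $O(\sqrt{\log(x+2)})$. We have not been able to remove this factor, so the exact order of growth in the lowest regime remains open (see Section~\ref{sec:open}).

In terms of (P1), we obtain three terms of the expansion of $N(v,t)$ beyond Dushnik's range.

\begin{corollary}
\label{cor:dushnik}
Let $t\to\infty$ and $v=N_0(t)+\floor{t/2}+\ell$. Then
$$
N(v,t)=v-\floor{t/2}-(\kappa+o(1))\sqrt\ell,
\qquad\text{where}\quad
\kappa=\begin{cases}
0&\text{if } 1\ll\ell\ll t^{2/3},\\
1/\sqrt3&\text{if } t^{2/3}\ll\ell\ll t,\\
1&\text{if } t\ll\ell\ll t^2,
\end{cases}
$$
and $f\ll g$ means $f=o(g)$.
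\end{corollary}

Section~\ref{sec:cores} restates the problem in terms of independent sets, and Section~\ref{sec:prelim} supplies the graph theory we need. Section~\ref{sec:constr} contains three constructions. In Section~\ref{sec:graphs} we attach a family of graphs to a suitable core, and we use these graphs to prove Theorems~\ref{thm:main} and~\ref{thm:low} in Sections~\ref{sec:main} and~\ref{sec:low}.

\section{Suitable cores}
\label{sec:cores}

Let $C$ be an $N\times v$ array whose rows are permutations of $[v]$. We call $C$ an \emph{$(N,v,t)$-suitable core} if, for every symbol $\si$ and every $T\subseteq[v]\setminus\{\si\}$, there are at least $t+1-v+|T|$ rows in which all the symbols preceding $\si$ belong to $T$. Rows starting with $\si$ are included in this count. We use two known facts: $\scn(t,N)$ is the largest $v$ for which an $(N,v,t)$-suitable core exists, and deleting a symbol from such a core leaves an $(N,v-1,t)$-suitable core. See \cite{colbourn} and \cite[Section~2 and Lemma~7]{chan-jedwab}.

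It is convenient to change parameters. Put $r=2v-t-2$, so that $t+1-v=v-1-r$. Define $k_\si$ by the condition that $\si$ starts exactly $v-1-r+k_\si$ rows, and put
$$
L=\sum_\si k_\si=N-v(v-1-r).
$$
We say that $C$ has \emph{type} $(v,r,L)$. A set $T\subseteq[v]\setminus\{\si\}$ is \emph{$\si$-free} if there is no row in which the symbols preceding $\si$ form a nonempty subset of~$T$.

\begin{lemma}
\label{lem:free}
$C$ is a suitable core if and only if, for every $\si$, each $\si$-free set has size at most~$k_\si$.
\end{lemma}

\begin{proof}
Let $e(T)$ be the number of rows in which the symbols preceding $\si$ form a nonempty subset of $T$. The defining condition is $|T|-e(T)\le k_\si$, which for $\si$-free $T$ reads $|T|\le k_\si$. Conversely, given any $T$, remove from it the first symbol of each row counted by $e(T)$. What remains is a $\si$-free set of size at least $|T|-e(T)$.
\end{proof}

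\begin{lemma}
\label{lem:type}
\mbox{}
\begin{enumerate}
\item[(i)] Let $r\ge1$ and $r\equiv t\pmod2$. Then $\Delta(t,\ell)\ge\ceil{r/2}+1$ if and only if there is a suitable core of type $(v,r,L)$, where
\begin{equation}
\label{eq:vL}
v=(t+r+2)/2\qquad\text{and}\qquad L=\ell+\floor{(r+1)^2/4}.
\end{equation}
\item[(ii)] A suitable core of type $(v,r,L)$ yields ones of types $(v,r,L+1)$ and $(v,r-1,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have $v=\floor{t/2}+\ceil{r/2}+1$ and $v(v-1-r)=N_0(t)-\floor{(r+1)^2/4}$, and symbols may be deleted. For (ii), add an arbitrary row in the first case, and add one row starting with each symbol in the second. Adding rows creates no new free sets, so Lemma~\ref{lem:free} applies.
\end{proof}

By \eqref{eq:vL}, the three regimes of Theorem~\ref{thm:main} correspond to the least possible value of $L/r^2$ tending to $1/2$, to $1$, and to infinity.

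\section{Preliminary results}
\label{sec:prelim}

Write $\alpha(G)$ for the independence number of a graph $G$. Tur\'an's theorem \cite{turan} shows that a graph with $X$ vertices and $Y$ edges satisfies
\begin{equation}
\label{eq:turan}
X^2\le\alpha(G)\,(X+2Y).
\end{equation}

Call a nonempty vertex set $U$ \emph{$\delta$-dense} if it contains at most $\delta|U|^2$ ordered pairs of distinct nonadjacent vertices. The next lemma says that if Tur\'an's bound is correct to within a bounded factor, then there is a near-clique whose size is comparable to the degree. It is a density version of a theorem of Bansal, Gupta and Guruganesh \cite{bgg} on graphs without large cliques. We adapt their proof, which rests on the method of Shearer \cite{shearer} and Alon~\cite{alon}.

\begin{lemma}
\label{lem:dense}
Let $m$ be a positive integer, let $0<\delta\le1/2$, and let $d>0$. If $G$ has $n\ge1$ vertices, maximum degree at most $d$, and $\alpha(G)\le mn/d$, then $G$ has a $\delta$-dense set of size at least $\delta^{2000m^2}d$.
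\end{lemma}

\begin{proof}
Put
$$
h=5m,\qquad g=4h,\qquad \zeta=2/\delta,\qquad Z_0=\zeta^{2g^2},\qquad u_0=d/(hZ_0).
$$
Then $u_0\ge\delta^{2000m^2}d$. Assume that no set of size at least $u_0$ is $\delta$-dense. A single vertex is $\delta$-dense, so $\lambda:=1/u_0<1$.

We first show by induction on $p\ge0$ that a vertex set $A$ with $|A|\ge\zeta^pu_0$ contains at least $|A|^p\zeta^{-p(p+1)/2}$ ordered $p$-tuples of distinct, pairwise nonadjacent vertices. The case $p=0$ is trivial. For $p\ge1$ the set $A$ is not $\delta$-dense, so at least $|A|/\zeta$ of its vertices are each nonadjacent to at least $|A|/\zeta$ others in $A$. Applying the inductive hypothesis to these non-neighborhoods gives at least $(|A|/\zeta)^p\zeta^{-p(p-1)/2}$ tuples, as claimed.

For a vertex set $A$, let $Z(A)=\sum_J\lambda^{|J|}$, summed over the independent subsets $J$ of $A$. Let $M(A)$ be the mean of $|J|$ when $J$ is chosen with probability $\lambda^{|J|}/Z(A)$. We claim that
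\begin{equation}
\label{eq:claim}
M(A)\le h\quad\text{implies}\quad Z(A)\le Z_0.
\end{equation}
Let $w=\max(1,\lambda|A|)$. If $M(A)\le h$, then Markov's inequality gives
$$
Z(A)\le2\sum_{p\le2h}w^p/p!\le6w^{g/2}.
$$
If $w<\zeta^g$, then \eqref{eq:claim} follows. Otherwise the previous paragraph gives $Z(A)\ge w^g\zeta^{-g(g+1)/2}/g!$. Since $6\,g!\le2^{g^2}\le\zeta^{g^2/2}$, comparing the two bounds yields $w^{g/2}\le\zeta^{g^2+g/2}$, and again $Z(A)\le Z_0$.

Now choose an independent set $I$ of $G$ with probability proportional to $\lambda^{|I|}$. Fix a vertex $i$ with neighborhood $\Gamma(i)$, and condition on $I'=I\setminus(\Gamma(i)\cup\{i\})$. Let $A$ consist of the vertices of $\Gamma(i)$ having no neighbor in $I'$. Then $I\setminus I'$ is either $\{i\}$ or an independent subset of $A$, so
$$
d\,\Pr(i\in I\mid I')+\E\big(|I\cap\Gamma(i)|\bigm| I'\big)=\frac{d\lambda+Z(A)M(A)}{\lambda+Z(A)}\ge\frac{hZ_0}{2Z(A)}+\frac{M(A)}2\ge\frac h2,
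$$
using $\lambda<1\le Z(A)$ and \eqref{eq:claim}. Take expectations and sum over $i$ to obtain $2d\,\E|I|\ge nh/2$. Hence $\alpha(G)\ge5mn/(4d)$, a contradiction.
\end{proof}

\section{Three constructions}
\label{sec:constr}

We specify only the first few entries of each row; the rest may be filled in arbitrarily. In each case we verify the condition of Lemma~\ref{lem:free}. Note that a $\si$-free set cannot contain $i$ if some row starts $i\,\si$, and cannot contain both $i$ and $j$ if some row starts $i\,j\,\si$.

The first construction uses each pair of points of an affine plane twice, once in each direction.

\begin{proposition}
\label{prop:lines}
Let $q$ be prime and $2q<v\le q^2$. Then there is a suitable core of type $(v,2q,2q^2)$.
\end{proposition}

\begin{proof}
Take as symbols $v$ points of $\Z_q^2$, including all points of the columns $R^-=\{0\}\times\Z_q$ and $R^+=\{q-1\}\times\Z_q$. Write $\xi(i)\in\{0,\dots,q-1\}$ for the first coordinate of $i$. For each ordered pair $(i,j)$ of distinct symbols, include a row starting
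\begin{itemize}
\item $i\,j$, if $\xi(i)=\xi(j)$;
\item $i\,j\,\si$, if $\xi(i)<\xi(j)<q-1$, where $\si$ is the point of $R^+$ on the line through $i$ and $j$;
\item $i\,j\,\si$, if $\xi(i)>\xi(j)>0$, where $\si$ is the point of $R^-$ on the line through $i$ and $j$.
\end{itemize}
The pairs receiving no row are those in which $j\in R^-\cup R^+$ and $i$ lies outside the column of $j$. So, with $r=2q$, we have $k_\si=q$ for $\si\in R^-\cup R^+$ and $k_\si=0$ otherwise. Thus $L=2q^2$.

If $\si\notin R^-\cup R^+$, then $i\,\si$ starts a row for all $i\ne\si$, so only the empty set is $\si$-free. If $\si\in R^+$, then a $\si$-free set avoids $R^+$ and has at most one point on each of the $q$ nonvertical lines through $\si$. The case $\si\in R^-$ is symmetric.
\end{proof}

For example, $q=3$ and $v=9$ give a $(36,9,10)$-suitable core.

The second construction is Zhang's method of building cores from packings of triples \cite[Section~3]{zhang}. There the block size is fixed. We apply the method to a packing whose block size can grow.

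\begin{proposition}
\label{prop:parabolas}
Let $q$ be prime, $1\le r\le q$ and $rq\le v\le q^3$. Then there is a suitable core of type $(v,r,rq)$.
\end{proposition}

\begin{proof}
Fix an $r$-subset $Q$ of $\Z_q$, and identify $rq$ of the symbols with the points of $R=Q\times\Z_q$. Assign to the symbols $i$ distinct polynomials $f_i\in\Z_q[z]$ of degree at most $2$, giving the symbol $(a,b)\in R$ the polynomial $b+a(z-a)$. Let $P_i=\{(a,f_i(a)):a\in Q\}$. Then $|P_i|=r$, we have $|P_i\cap P_j|\le2$ for $i\ne j$, and $\si\in P_\si$ for $\si\in R$.

Include one row starting $i\,j$ whenever $j\ne i$ and $j\notin P_i$. Then $k_\si=1$ for $\si\in R$ and $k_\si=0$ otherwise. Since $j\in P_i$ implies $j\in P_j$, the number of rows starting $i\,j$ or $j\,i$ is $2-|\{i,j\}\cap P_i\cap P_j|$. We can therefore place each element of $(P_i\cap P_j)\setminus\{i,j\}$ third in one of these rows.

Every element $i$ of a $\si$-free set satisfies $\si\in P_i$, so the set is empty unless $\si\in R$. By the choice of third entries, it cannot have two elements.
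\end{proof}

The third construction is a version of Zhang's random construction \cite[Section~5]{zhang}, with a bound that is uniform in~$r$.

\begin{proposition}
\label{prop:random}
Let $1\le r<v$ and $v\ge3$. Then there is a suitable core of type $(v,r,r\ceil{r\log v})$.
\end{proposition}

\begin{proof}
Let $R$ be a set of $r$ symbols, and let $k=\ceil{r\log v}\ge r$. For each ordered pair of distinct symbols $i,j\notin R$, include a row starting $i\,j$ whose third entry is chosen uniformly and independently from $R$. Let each $\si\in R$ start $v-1-r+k$ rows, with every other symbol appearing second in at least one of them.

For $\si\notin R$ we have $k_\si=0$, and only the empty set is $\si$-free. For $\si\in R$ we have $k_\si=k$, and $\si$-free sets avoid $R$. A given $(k+1)$-set disjoint from $R$ is $\si$-free with probability at most $(1-1/r)^{k(k+1)}\le v^{-(k+1)}$. So the array fails to be a suitable core with probability at most $r/(k+1)!<1$.
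\end{proof}

\section{Graphs associated with a suitable core}
\label{sec:graphs}

Throughout this section $C$ is a suitable core of type $(v,r,L)$ with $N$ rows and $r\ge3$. For each symbol $\si$, let $D_\si$ be the set of symbols $i\ne\si$ such that no row starts $i\,\si$. Our first bound needs no assumption that $L$ is smaller than~$v$.

\begin{proposition}
\label{prop:sample}
If $L<vr$ and $0<\theta<1$, then
$$
L\ge\frac{(vr-L)^2}{(vr-L)/\theta+2N/(1-\theta)}.
$$
\end{proposition}

\begin{proof}
Form a random set $A$ by including each symbol independently with probability $\theta$. Define a graph $H_\si$ on $A\cap D_\si$ by joining the first two symbols of a row whenever both lie in $A\cap D_\si$ and all symbols preceding $\si$ in that row lie in $A$. Independent sets of $H_\si$ are $\si$-free. Hence the disjoint union of the $H_\si$ has independence number at most $L$. If it has $X$ vertices and $Y$ edges, then \eqref{eq:turan} gives
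$$
(\E X)^2\le\E(X^2)\le L(\E X+2\E Y).
$$
The symbol $i$ starts $v-1-r+k_i$ rows, so it lies in at least $r-k_i$ of the sets $D_\si$. Thus $\E X\ge\theta(vr-L)$. A row supplies an edge for its $(p+1)$st symbol only if $p\ge2$ and its first $p$ symbols lie in $A$. Thus $\E Y\le N\theta^2/(1-\theta)$. Substituting these bounds gives the result.
\end{proof}

When $L<v$ we can do without sampling, by developing the idea behind the edge coloring used in \cite[Section~6]{chan-jedwab}. Put
$$
R=\{\si:k_\si\ge1\},\qquad W=[v]\setminus R,\qquad n=|W|\ge v-L.
$$
For $\si\in R$, let $G_\si$ be the graph on $V_\si=D_\si\cap W$ in which $i$ and $j$ are adjacent if $\si$ is the earliest symbol of $R$ in some row starting $i\,j$ or $j\,i$. Let $b_i$ be the number of these graphs having $i$ as a vertex, and let $\mu_{ij}$ be the number having $ij$ as an edge. We write $G_\si[U]$ for the subgraph induced on $U\cap V_\si$, and $z^+$ for $\max(z,0)$.

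\begin{lemma}
\label{lem:graphs}
\mbox{}
\begin{enumerate}
\item[(i)] $\alpha(G_\si)\le k_\si$ for all $\si\in R$.
\item[(ii)] $r\le b_i\le L$ for all $i\in W$.
\item[(iii)] $\sum_{\{i,j\}\subseteq U}(\mu_{ij}-2)^+\le\sum_{i\in U}b_i\le L|U|$ for all $U\subseteq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that in some row the symbols preceding $\si$ form a nonempty subset of $T\subseteq V_\si$. Then $\si$ is not second, and it is the earliest symbol of $R$ in this row. So $T$ contains an edge of $G_\si$. Thus independent sets are $\si$-free, which proves (i).

If $i\in D_\si$, then $\{i\}$ is $\si$-free and so $\si\in R$. Let $c_{ij}$ be the number of rows starting $i\,j$. For $i\in W$ it follows that exactly $v-1-b_i$ of the $c_{ij}$ are nonzero, while their sum is $v-1-r$. Hence $\sum_j(c_{ij}-1)^+=b_i-r$. This gives (ii), because $b_i\le|R|\le L$. It also gives (iii), because $\mu_{ij}\le c_{ij}+c_{ji}$.
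\end{proof}

In effect, each pair can serve in only two of the graphs. If we find a set on which one or two of the graphs are nearly complete, then fewer edges are left for the others, and Tur\'an's bound improves.

\begin{lemma}
\label{lem:local}
Let $S\subseteq R$ have size $p\le2$, and let $U\subseteq W$ have size $u\ge1$. Suppose that all but at most $\varepsilon u^2$ ordered pairs of distinct elements of $U$ are adjacent in $G_\si$ for every $\si\in S$. Then
$$
L\ge\frac{(r-p)^2}{2-p+p\varepsilon+3r/u}.
$$
\end{lemma}

\begin{proof}
Let $\beta\ge r$ be the mean of $b_i$ over $U$. The disjoint union of the graphs $G_\si[U]$ with $\si\in R\setminus S$ has independence number at most $L$. Its number $X$ of vertices satisfies $(\beta-p)u\le X\le\beta u$. By Lemma~\ref{lem:graphs}~(iii), its number $Y$ of edges satisfies $2Y\le(2-p+p\varepsilon)u^2+2\beta u$. Now \eqref{eq:turan} gives
$$
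L\ge\frac{(\beta-p)^2}{2-p+p\varepsilon+3\beta/u},
$$
and the right side increases with $\beta$.
\end{proof}

The next lemma finds such a set. Here $K_1=2000\cdot96^2$.

\begin{lemma}
\label{lem:select}
Suppose $L\le mr^2$, where $m$ is a positive integer. Let $0<\delta\le1/2$, let $0<\eta\le1$, and let $U\subseteq W$ have size $u\ge L/\eta$. Let $F$ be a set of at most $\eta u^2/2$ unordered pairs from $U$, and let $\tau\in R$. Then there are $\si\in R\setminus\{\tau\}$ and $U'\subseteq U\cap V_\si$ such that
\begin{enumerate}
\item[(i)] $U'$ is $\delta$-dense in $G_\si$, and $|U'|\ge\delta^{K_1m^2}u/r$;
\item[(ii)] each vertex of $U'$ lies on at most $16\eta u/r$ edges of $G_\si$ that belong to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=16u/r$. There are at least $ur$ pairs $(i,\si)$ with $i\in U\cap V_\si$. By Lemma~\ref{lem:graphs}~(iii), the degrees of $i$ in $G_\si[U]$, summed over these pairs, total at most $2u^2+2Lu\le4u^2$. If only edges in $F$ are counted, the total is at most $2\eta u^2+2Lu\le4\eta u^2$.

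Discard the pairs whose degree exceeds $d$, those whose degree in $F$ exceeds $\eta d$, and those with $\si=\tau$. This removes at most $ur/4+ur/4+u\le5ur/6$ pairs. Let $A_\si$ be the set of $i$ for which $(i,\si)$ survives. Since $\sum_\si|A_\si|\ge ur/6$ and $\sum_\si k_\si\le mr^2$, some $\si\in R\setminus\{\tau\}$ satisfies
$$
k_\si\le6mr|A_\si|/u=96m|A_\si|/d.
$$
Apply Lemma~\ref{lem:dense} to $G_\si[A_\si]$, with $96m$ in place of~$m$.
\end{proof}

Using Lemma~\ref{lem:select} twice, we can use up both rows of almost every pair in some set. Each use divides the size of the set by about $r$, and the final set needs about $r$ elements. This is the source of the threshold~$r^3$.

\begin{proposition}
\label{prop:cube}
If $L\le mr^2$, where $m$ is a positive integer, then $n\le r^3\exp(K_2m^4\log2m)$ for an absolute constant $K_2$.
\end{proposition}

\begin{proof}
Put
$$
\delta=\frac1{100m},\qquad\gamma=\delta^{K_1m^2},\qquad\eta=\frac{\delta\gamma}{16},\qquad\gamma'=\eta^{K_1m^2}.
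$$
Since $\log(m/(\eta\gamma'))=O(m^4\log2m)$, it is enough to derive a contradiction from $n\ge mr^3/(\eta\gamma')$.

Apply Lemma~\ref{lem:select} with $(W,\emptyset,\eta,1)$ in place of $(U,F,\delta,\eta)$. We obtain a symbol $\tau$ and a set $U_1$ that is $\eta$-dense in $G_\tau$, of size $u_1\ge\gamma'n/r\ge mr^2/\eta$.

Apply the lemma again to $U_1$, with the present $\delta$, $\eta$ and $\tau$, taking $F$ to be the set of nonedges of $G_\tau[U_1]$. We obtain $\si\ne\tau$ and a set $U_2\subseteq U_1$ that is $\delta$-dense in $G_\si$, of size $u_2\ge\gamma u_1/r\ge r/\delta$. Each vertex of $U_2$ lies on at most $16\eta u_1/r\le\delta u_2$ edges of $G_\si[U_2]$ that are not edges of $G_\tau$.

Hence all but at most $2\delta u_2^2$ ordered pairs of distinct elements of $U_2$ are adjacent in both $G_\si$ and $G_\tau$. Lemma~\ref{lem:local} with $S=\{\si,\tau\}$ now gives
$$
L\ge\frac{(r-2)^2}{7\delta}\ge\frac{r^2}{63\delta}>mr^2,
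$$
which is the required contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the lower bounds. In each case $r\equiv t\pmod2$, the values $v$ and $L$ are given by \eqref{eq:vL}, and $t$ is large. We use the prime number theorem to estimate~$q$.

Suppose $\ell\ge t$. Let $q\sim\sqrt\ell$ be the largest prime not exceeding $\sqrt\ell$, and take $r\in\{2q-1,2q\}$. Then $2q<v\le q^2$ and $L\ge2q^2$. Proposition~\ref{prop:lines} and Lemma~\ref{lem:type} give $\Delta(t,\ell)\ge q+1\sim\sqrt\ell$.

Suppose $t^{2/3}\le\ell\le t/3$. Let $q\sim\sqrt{4\ell/3}$ be the largest prime not exceeding $\sqrt{4\ell/3}$, and take $r\in\{q-1,q\}$. Then $rq\le v\le q^3$. The integer $L$ is at least $q^2-1/4$, so $L\ge rq$. Proposition~\ref{prop:parabolas} and Lemma~\ref{lem:type} give $\Delta(t,\ell)\ge q/2\sim\sqrt{\ell/3}$. By monotonicity, we also have $\Delta(t,\ell)\ge(1/3-o(1))\sqrt\ell$ for $t/3\le\ell\le t$.

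For the upper bounds, fix $\kappa>0$ and suppose that $\Delta(t,\ell)\ge\kappa\sqrt\ell$ for infinitely many $t$. Along these values, Lemma~\ref{lem:type} provides suitable cores with
$$
r\sim2\kappa\sqrt\ell,\qquad v\sim t/2,\qquad N\sim v^2,\qquad L\sim\tfrac14(1+\kappa^{-2})\,r^2.
$$
In particular $r\to\infty$ and $r=o(v)$.

\begin{description}
\item[Any $\ell$.] Take $\theta=\sqrt{r/v}$ in Proposition~\ref{prop:sample}. The numerator is asymptotic to $v^2r^2$ and the denominator to $2v^2$. Hence $L\ge(1/2-o(1))r^2$, and so $\kappa\le1$. This completes the proofs of (i) and of the final assertion.

\item[$\ell=o(t)$.] Here $n\sim v$ and $n/r^2\to\infty$. Suppose $\kappa>1/\sqrt3$, so that $L/r^2$ tends to a limit less than $1$. Fix $0<\delta\le1/2$ and apply Lemma~\ref{lem:select} with $U=W$, $F=\emptyset$ and $m=\eta=1$. This gives a set $U'$ that is $\delta$-dense in some $G_\si$, with $|U'|/r\to\infty$. Lemma~\ref{lem:local} with $S=\{\si\}$ shows that $L\ge(1-o(1))r^2/(1+\delta)$, a contradiction when $\delta$ is small enough. This proves~(ii).

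\item[$\ell=o(t^{2/3})$.] Here $n\sim v$ and $n/r^3\to\infty$, while $L/r^2$ is bounded. This contradicts Proposition~\ref{prop:cube} for every $\kappa>0$, and proves~(iii).\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dushnik}]
For $\ell'\ge0$, we have $N(v,t)\le N_0(t)+\ell'$ if and only if $\ell'+\Delta(t,\ell')\ge\ell$. Take $\ell'=\ell-\floor{\kappa'\sqrt\ell}$ for a fixed real $\kappa'$. Then $\Delta(t,\ell')=(\kappa+o(1))\sqrt\ell$ by Theorem~\ref{thm:main}. So for large $t$ the inequality holds if $\kappa'<\kappa$, and fails if $\kappa'>\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{thm:low}}
\label{sec:low}

We keep the notation of Section~\ref{sec:graphs}, and need two further results. The first sharpens the Ramsey argument of \cite{chan-jedwab} and \cite{zhang}. We use the classical bound \cite{greenwood-gleason} that if the edges of a complete graph are colored $1,2,3$ with no clique of size $h_p+1$ in color $p$, for $p=1,2,3$, then the number of vertices is at most $(h_1+h_2+h_3)!/(h_1!\,h_2!\,h_3!)\le3^{h_1+h_2+h_3}$.

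\begin{lemma}
\label{lem:ramsey}
Let $\si_1,\si_2,\si_3\in R$ be distinct, and let $U\subseteq V_{\si_1}\cap V_{\si_2}\cap V_{\si_3}$. If $\sum_p\alpha(G_{\si_p}[U])\le h$, then $|U|\le(2L+1)3^h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graphs}~(iii), at most $L|U|$ pairs in $U$ have $\mu_{ij}\ge3$. By \eqref{eq:turan}, some $U'\subseteq U$ of size at least $|U|/(2L+1)$ contains no such pair. Give each pair in $U'$ a color $p$ for which it is not an edge of $G_{\si_p}$. A clique of color $p$ is independent in $G_{\si_p}$, so $|U'|\le3^h$.
\end{proof}

The second result uses an exchange argument of Erd\H{o}s and Szemer\'edi \cite{erdos-szemeredi}, applied to three graphs at once.

\begin{proposition}
\label{prop:exchange}
If $L\le mr^2$, where $m$ is a positive integer, then $n\le r^{K_3m}$ for an absolute constant~$K_3$.
\end{proposition}

\begin{proof}
We may assume $n\ge L$, so that the degrees in all the graphs $G_\si$ total at most $4n^2$. Let $A_\si$ be the set of vertices of $G_\si$ of degree at most $48n/r$. Then $\sum_\si|V_\si\setminus A_\si|\le nr/12$, so at most $n/4$ elements of $W$ lie in $r/3$ or more of the sets $V_\si\setminus A_\si$.

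Let $I_\si$ be a largest independent set of $G_\si[A_\si]$. For $i\in A_\si$, let $S_\si(i)$ consist of the elements of $I_\si$ that are equal or adjacent to $i$; this set is nonempty by maximality. As $n\ge r$,
$$
\sum_{\si\in R}\,\sum_{i\in A_\si}|S_\si(i)|\le L\,(48n/r+1)\le49mrn.
$$
So at most $n/4$ elements $i$ have $\sum_\si|S_\si(i)|>196mr$.

Each of the remaining elements $i$, of which there are at least $n/2$, lies in more than $2r/3\ge2$ of the sets $A_\si$. The three smallest of its sets $S_\si(i)$ have total size at most $h:=882m$. Record these three sets as a single subset of the disjoint union of the $I_\si$. That union has at most $L\le hr^2$ elements, so there are at most $(er^2)^h$ possible records. Each record determines the three symbols involved. We therefore find a set $U$ of size at least $n/(2(er^2)^h)$ whose elements all have the same three symbols $\si_1,\si_2,\si_3$ and the same three sets $S_1,S_2,S_3$.

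If $J\subseteq U$ is independent in $G_{\si_p}$, then $J$ and $I_{\si_p}\setminus S_p$ are disjoint and their union is an independent subset of $A_{\si_p}$. Hence $|J|\le|S_p|$. Lemma~\ref{lem:ramsey} now gives
$$
n\le2(er^2)^h(2mr^2+1)3^h\le r^{K_3m}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Write $\Delta=\Delta(t,\ell)$. For the lower bound in (i), let $r\equiv t\pmod2$ be the largest integer not exceeding $\sqrt{x/2}$. If $r<1$, the bound follows from $\Delta\ge2$. Otherwise, with $v$ as in \eqref{eq:vL}, we have $r\ceil{r\log v}\le2r^2\log t\le\ell$. Proposition~\ref{prop:random} and Lemma~\ref{lem:type} then give $\Delta\ge r/2+1\ge\sqrt{x/8}$.

For the lower bound in (ii), choose a prime $q$ with $t^{1/3}\le q\le2t^{1/3}$, and let $r\equiv t\pmod2$ be the largest integer not exceeding $\ell/q$. Again we may assume $r\ge1$. Then $r\le q$ and $rq\le\ell\le v\le q^3$, so Proposition~\ref{prop:parabolas} gives $\Delta\ge r/2+1\ge\ell/(2q)$.

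For the upper bounds in (i) and (ii), we may assume $\Delta\ge3$. Take a suitable core satisfying \eqref{eq:vL} with $\ceil{r/2}+1=\Delta$, so that $3\le\Delta\le r$. Theorem~\ref{thm:main} and monotonicity give $r=O(t^{1/3})$. Hence $L=O(t^{2/3})$ and $n\ge t/3$. Lemma~\ref{lem:local} with $S=\emptyset$ and $U=W$ gives $L\ge(1/2-o(1))r^2$. Since $(r+1)^2/4\le4r^2/9$, we conclude that
$$
y:=\ell/r^2\ge1/20\qquad\text{and}\qquad m:=\ceil{L/r^2}\le y+2\le41y.
$$

Proposition~\ref{prop:exchange} gives $\log t=O(y\log r)$, that is, $r^2/\log r=O(x)$. In particular $r=O(x)$, and so $r^2=O(x\log(x+2))$. This proves (i).

Proposition~\ref{prop:cube} gives $t/3\le(\ell/y)^{3/2}\exp(O(y^5))$. As $y\ge1/20$, it follows that $\log(2t/\ell^{3/2})=O(y^5)$. Since $r=\sqrt{\ell/y}$, this proves (ii).

For (iii), suppose $\Delta\ge3$. Then there is a suitable core with $r\in\{3,4\}$, $L\le\ell+6$ and $n\ge t/3$. Every element of $W$ lies in three of the sets $V_\si$, and $|R|\le L$. By Lemma~\ref{lem:ramsey} with $h=L$,
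$$
t/3\le\binom L3(2L+1)3^L\le L^43^L.
$$
If $\ell\le\log_3t-5\log_3\log t$, then the right side is $O(t/\log t)$, which is impossible for large~$t$.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{enumerate}
\item
What is the order of $\Delta(t,\ell)$ when $\log t\ll\ell\ll t^{2/3}$? Suppose the edges of the complete graph on $v-r$ vertices can be given $r$ colors so that every color class has independence number at most $k$, where $k\ge r$. Using this coloring to choose the third entries in Proposition~\ref{prop:random} gives a suitable core of type $(v,r,rk)$. So if the lower bound in Theorem~\ref{thm:low}~(i) has the correct order, then $k=\Omega(r\log v)$ for each fixed $r$ and large $v$, with an absolute implied constant. That would remove a factor $\log r$ from the bound of Erd\H{o}s and Szemer\'edi \cite{erdos-szemeredi} for this Ramsey problem; see also~\cite{cfhmsv}.

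\item
Does $\Delta(t,\floor{ct})/\sqrt{ct}$ converge for each fixed $c>0$, and if so, how does the limit move from $1/\sqrt3$ to $1$? The proof of Theorem~\ref{thm:main}~(i) shows that the limit is $1$ for every $c>1/2$.

\item
Proposition~\ref{prop:lines} gives $\Delta(t,\ell)\ge(1-o(1))\sqrt\ell$ also when $\ell\sim ct^2$ with $0<c<1/4$. What is the true asymptotic behavior there? In particular, for which $c$ is $\scn(t,N_0(t)+\ell)$ still $O(t)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, \emph{Random Structures Algorithms} 9 (1996), 271--278.

\bibitem{bgg}
N.~Bansal, A.~Gupta and G.~Guruganesh, On the Lov\'asz theta function for independent sets in sparse graphs, \emph{Proc.\ STOC 2015}; arXiv:1504.04767.

\bibitem{chan-jedwab}
J.H.C.~Chan and J.~Jedwab, Constructions and nonexistence results for suitable sets of permutations, \emph{J.\ Combin.\ Theory Ser.\ A} 148 (2017), 183--196; arXiv:1603.02807.

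\bibitem{colbourn}
C.J.~Colbourn, Suitable permutations, binary covering arrays, and Paley matrices, in \emph{Algebraic Design Theory and Hadamard Matrices}, Springer, 2015, 29--42.

\bibitem{cfhmsv}
D.~Conlon, J.~Fox, X.~He, D.~Mubayi, A.~Suk and J.~Verstra\"ete, Set-coloring Ramsey numbers via codes, arXiv:2206.11371.

\bibitem{dushnik}
B.~Dushnik, Concerning a certain set of arrangements, \emph{Proc.\ Amer.\ Math.\ Soc.} 1 (1950), 788--796.

\bibitem{erdos-szemeredi}
P.~Erd\H{o}s and E.~Szemer\'edi, On a Ramsey type theorem, \emph{Period.\ Math.\ Hungar.} 2 (1972), 295--299.

\bibitem{furedi-kahn}
Z.~F\"uredi and J.~Kahn, On the dimensions of ordered sets of bounded degree, \emph{Order} 3 (1986), 15--20.

\bibitem{greenwood-gleason}
R.E.~Greenwood and A.M.~Gleason, Combinatorial relations and chromatic graphs, \emph{Canad.\ J.\ Math.} 7 (1955), 1--7.

\bibitem{kierstead}
H.A.~Kierstead, On the order dimension of 1-sets versus $k$-sets, \emph{J.\ Combin.\ Theory Ser.\ A} 73 (1996), 219--228.

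\bibitem{shearer}
J.B.~Shearer, On the independence number of sparse graphs, \emph{Random Structures Algorithms} 7 (1995), 269--271.

\bibitem{spencer}
J.~Spencer, Minimal scrambling sets of simple orders, \emph{Acta Math.\ Acad.\ Sci.\ Hungar.} 22 (1971), 349--353.

\bibitem{turan}
P.~Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat.\ Fiz.\ Lapok} 48 (1941), 436--452.

\bibitem{zhang}
X.~Zhang, Suitable sets of permutations, packings of triples, and Ramsey's theorem, arXiv:1808.03159.

\end{thebibliography}

\end{document}
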